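\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathcal{K}_\infty}
\newcommand{\KKor}{\mathcal{K}_\infty^{\tt or}}
\newcommand{\KKer}{\mathcal{K}_\infty^{\tt er}}
\newcommand{\GGor}{\mathcal{G}_n^{\tt or}}
\newcommand{\GGer}{\mathcal{G}_n^{\tt er}}
\newcommand{\Der}{D^{\tt er}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}}

\begin{document}

\title{A Schur test, Poisson-Dirichlet limits and FPP on\\ random networks with infinite mean degrees}
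\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhamidi, van der Hofstad and Hooghiemstra identified the limit laws of the weight and the hopcount for first passage percolation on the configuration model with infinite mean degrees, both before and after multiple edges are erased. We give a short proof of their two limit theorems that covers both models at once. Its one substantial estimate is a Schur test: light paths are counted by the powers of an explicit matrix, and we apply this matrix to the vector $v\mapsto v^{-3/4}$. This confines geodesics to the vertices of largest degree and, in the erased model, also forces the hopcount to be even. The existence of geodesics in the infinite limiting networks follows with no further estimate.
\end{abstract}

\noindent
{\bf MSC2020 subject classification.} 60C05, 05C80, 90B15.

\section{Introduction}
\label{sec-int}
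In first passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW}, the edges of a graph carry independent random weights and one studies the lightest path between two vertices. On a random network, the two basic quantities are the weight of this path and its number of edges, called the hopcount.

Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} studied these quantities for exponential weights on the configuration model (CM) with degree exponent $\tau\in[1,2)$. Here a few hubs hold nearly all the edges. A typical vertex enters the set of hubs along its lightest edge, and the rest of the journey is described by an FPP problem on an infinite complete graph built from the Poisson-Dirichlet distribution. In the original CM, hubs communicate along direct edges. In the erased CM they communicate through common neighbors, and the limiting hopcount is even.

The difficulty is to show that no other route is competitive. In \cite{BHH} the original CM is handled by growing a shortest-weight tree. The erased CM takes four propositions and nine lemmas, including separate counts for odd paths, for even paths, and for paths in the limiting network. We replace all these counts, and the tree, by the elementary identity
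\begin{equation}
\label{key}
\int_0^\infty \min\{1,x/y\}\,y^{-\theta}\,dy=\frac{x^{1-\theta}}{\theta(1-\theta)},\qquad x>0,\quad 0<\theta<1,
\end{equation}
used with $\theta=3/4$ and $\theta=1/4$, and by its trivial analogue for the original CM. No result of \cite{BHH} is used. Apart from textbook probability, we rely only on the classical facts about heavy-tailed sums listed in Section \ref{sec-PD}.

Section \ref{sec-not} defines the models, and Section \ref{sec-results} states the two theorems. Section \ref{sec-rlt} compares the argument with earlier work. Section \ref{sec-proofs} contains the proofs, and Section \ref{sec-conc} comments on other weight distributions.

\section{Notation and definitions}
\label{sec-not}
We write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Events hold \emph{with high probability} ({\bf whp}) if their probabilities tend to one as $n\to\infty$. A \emph{path} is finite and repeats no vertex, whereas a \emph{walk} may repeat vertices. A path of minimal weight between its endpoints is a \emph{geodesic}.

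\paragraph{Degree distribution:} Let $D$ take values in $\N$, with distribution function $F$ and atoms $q_k=\prob(D=k)$. Put $\alpha=\tau-1$. We always assume that
\begin{equation}
\label{defF}
1-F(x)=x^{-\alpha}L(x),\qquad L\text{ slowly varying},\quad \tau\in[1,2),
\end{equation}
and we set $u_n=\sup\{u:1-F(u)\geq 1/n\}$. For the erased model we assume, as in \cite{BHH}, that
\begin{equation}
\label{defF-er}
1-F(x)=cx^{-\alpha}(1+o(1))\quad\text{as }x\to\infty,\qquad c>0,\quad \tau\in(1,2).
\end{equation}

\paragraph{Configuration model:} Take $n$ independent copies of $D$ as degrees, and label the vertices $1,\ldots,n$ by decreasing degree. If the sum is odd, add one to the last copy drawn, keeping the labels. Call the resulting degrees $d_1,\ldots,d_n$ and their sum $L_n$. Vertex $v$ receives $d_v$ stubs, and a uniform perfect matching of all stubs forms the edges.

\paragraph{Original and erased model:} In $\GGor$, the edges of this multigraph get independent exponential weights of rate one. In $\GGer$, loops are first removed and parallel edges merged, and the edges that remain get such weights.

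\paragraph{Weight and hopcount:} In either network, geodesics are a.s.\ unique. Let $W_n(v,w)$ and $H_n(v,w)$ be the weight and the number of edges of the geodesic from $v$ to $w$. Both are $0$ if $v=w$, and $\infty$ if there is no path. Let $A_1,A_2$ be independent uniform vertices, and put $W_n=W_n(A_1,A_2)$ and $H_n=H_n(A_1,A_2)$. Finally, $V_s^{(n)}$ is the smallest weight of an edge at $A_s$, for $s=1,2$. Quantities that are undefined on an event of vanishing probability may be given any value there.

\subsection{Poisson-Dirichlet distribution}
\label{sec-PD}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$. For $\tau\in(1,2)$, define
\[
\xi_i=\Gamma_i^{-1/\alpha},\qquad \eta=\sum_{i\geq1}\xi_i,\qquad P_i=\xi_i/\eta .
\]
The random probability vector $P=(P_i)_{i\geq1}$ has the Poisson-Dirichlet distribution. By \cite[Eq.~(6)]{PY},
\begin{equation}
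\label{P2}
\expec\Big[\sum_{i}P_i^2\Big]=\frac{1}{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^1x^{1-\alpha}(1-x)^{\alpha-1}\,dx=2-\tau .
\end{equation}

Let $Q(s)=\sup\{u:1-F(u)\geq s\}$ for $0<s<1$. This function is non-increasing, it equals $k$ on an interval of length $q_k$, and $u_n=Q(1/n)$. For $\tau\in(1,2)$, the inversion theorem, the uniform convergence theorem and Potter's bound for regularly varying functions \cite[Section~1.5]{BGT} give
\begin{align}
\label{RV}
Q(\lambda s)/Q(s)&\to\lambda^{-1/\alpha}&&\text{as $s\downarrow0$, locally uniformly in $\lambda>0$},\\
\label{Potter}
Q(s')/Q(s)&\leq C(s/s')^{\beta}&&\text{for $0<s\leq s'<1$},
\end{align}
where $\beta\in(1,1/\alpha)$ is fixed and $C$ is a constant. In particular, $u_n/n\to\infty$. Under \eqref{defF-er}, the function $s^{1/\alpha}Q(s)$ is bounded away from $0$ and $\infty$ on $(0,1)$.

For $\tau=1$ the tail $1-F$ is slowly varying, and the largest term dominates the sum: $d_1/L_n\convp1$, see \cite{Dar} and \cite[Section~8.15]{BGT}. In this case we set $P_1=1$.

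\section{Results}
\label{sec-results}
The two theorems below are Theorems 3.1 and 3.2 of \cite{BHH}. In each, the limit is a complete graph $\KK$ on $\N$ with random edge weights $l_{ij}$. We write $W_{ij}$ and $H_{ij}$ for the weight and the number of edges of its geodesic from $i$ to $j$. That this geodesic exists is part of what we prove. Throughout, $E_1,E_2$ are independent exponential variables of rate one, independent of the other limiting variables.

\subsection{Shortest-weight paths in the original CM}
Given $(\Gamma_i)$, the weights of $\KKor$ are independent, with
\begin{equation}
\label{l-or}
\prob(l_{ij}>x\mid(\Gamma_i))=\exp(-x\,\xi_i\xi_j/\eta),
\end{equation}
and $I,J$ are independent samples from $P$, independent of the weights. For $\tau=1$ this is read as $I=J=1$ and $W_{IJ}=H_{IJ}=0$. Let $V_s=E_s/D_s$, where $D_1,D_2$ are independent copies of $D$.

\begin{Theorem}[FPP on the original CM]
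\label{thm-or}
Consider $\GGor$ under \eqref{defF}. Almost surely, any two vertices of $\KKor$ are joined by a unique geodesic. The pair $(V_1,V_2)$ can be coupled to $\GGor$ so that it equals $(V_1^{(n)},V_2^{(n)})$ {\bf whp}, and the following hold.\\
(a) $W_n\convd V_1+V_2$, and $u_n\big(W_n-(V_1+V_2)\big)\convd W_{IJ}$.\\
(b) $H_n\convd2+H_{IJ}$. The probabilities $\pi_k=\prob(H_{IJ}=k-2)$ depend on $F$ only through $\tau$, and $\pi_2=2-\tau$. If $\tau\in(1,2)$, then $\pi_k>0$ for all $k\geq2$.
\end{Theorem}

\subsection{Shortest-weight paths in the erased CM}
Given $P$, draw $D$ from $F$ and then $D$ independent labels from $P$. Let $\Der$ be the number of distinct labels drawn, and let $I$ be uniform among these distinct labels. Two given labels $i\neq j$ are both drawn with probability $f(P_i,P_j)>0$, where
\[
f(s,t)=1-\expec[(1-s)^D]-\expec[(1-t)^D]+\expec[(1-s-t)^D].
\]
Given $P$, the weights of $\KKer$ are independent, with
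\begin{equation}
\label{l-er}
\prob(l_{ij}>x\mid P)=\exp\big(-f(P_i,P_j)\,x^2/2\big),
\end{equation}
and $(\Der_1,I)$, $(\Der_2,J)$ are independent copies of $(\Der,I)$, independent of the weights. Let $V_s=E_s/\Der_s$. Thus $V_1$ and $V_2$ are independent given $P$, which is how their independence in \cite[Theorem~3.2(a)]{BHH} must be read.

\begin{Theorem}[FPP on the erased CM]
\label{thm-er}
Consider $\GGer$ under \eqref{defF-er}. Almost surely, any two vertices of $\KKer$ are joined by a unique geodesic. The pair $(V_1,V_2)$ can be coupled to $\GGer$ so that it equals $(V_1^{(n)},V_2^{(n)})$ {\bf whp}, and the following hold.\\
(a) $W_n\convd V_1+V_2$, and $\sqrt n\big(W_n-(V_1+V_2)\big)\convd W_{IJ}$.\\
(b) $H_n\convd2+2H_{IJ}$. In particular, the limiting hopcount is even.
\end{Theorem}

Here is the idea behind the parity. Vertices $v,w$ of $\GGer$ are adjacent with probability at most of order $\min\{1,n/(vw)\}$, and each edge of a light path costs a further factor $n^{-1/2}$. By \eqref{key}, one step with this kernel turns the profile $v^{-3/4}$ into $n^{-1/4}v^{-1/4}$, and the next step turns it back, up to constants. At even times the profile is square summable, so a path pinned at two hubs stays among the hubs. At odd times the profile is uniformly small, so the path cannot end at a hub.

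\section{Discussion and related literature}
\label{sec-rlt}

\paragraph{FPP on the configuration model.}
Graph distances for infinite mean degrees were found in \cite{EHHZ}. FPP with finite mean degrees is studied in \cite{BHH2,BHH3,AK}. For the infinite mean theorems above, we know of no proof other than that of \cite{BHH}.

\paragraph{Comparison with the original proof.}
Statement numbers refer to the arXiv version of \cite{BHH}. From that paper we take the limiting networks, the plan of truncating to the $K$ largest degrees and applying a first moment bound, and the computation of $\pi_2$. Our Proposition \ref{prop-links} is essentially their computation in Section 5 and Lemmas 6.6--6.7, and Proposition \ref{prop-star} is a version of their Proposition 6.2 and Lemma 6.9.

The simplification lies in three places. First, Proposition \ref{prop-paths} replaces their Lemmas 6.10--6.13. It needs no truncated moments, no division into normal and super vertices, and no bound on erased degrees. Second, geodesics in $\KK$ are inherited from the finite networks by the portmanteau theorem, so their Proposition 6.4 and Lemma 6.14 are not needed. Third, the original CM needs no separate exploration argument. The theorem of \cite{BHH} on robustness and fragility concerns a different question and is not revisited.

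\paragraph{Path counting and test functions.}
The tools are classical. Bounding a positive kernel by its action on a test function is due to Schur \cite{Sch}, and powers are the usual test functions for homogeneous kernels \cite[Chapter~IX]{HLP}. Dereich, M\"onch and M\"orters \cite{DMM} iterate power-law bounds to count paths in scale-free graphs. The bound on the probability of a path in the CM is standard, see e.g.\ \cite{CGH}. So are the representation of the degrees through $(\Gamma_i)$, see \cite{LWZ}, and the use of two uniform vertices to prove concentration of local statistics, see \cite{Hof}.

\paragraph{Two-step connections between hubs.}
The closest later work is that of Bhamidi, Dhara and van der Hofstad \cite{BDH} on critical percolation for $\tau\in(2,3)$. There too, hubs are linked by two-step paths, path counting reveals an alternating structure, and the limit is an infinite graph on $\N$. See also M\"orters and Sch\"atze \cite{MS}. In our problem the weights supply a factor $1/m!$ for paths with $m$ edges, so no constant has to be tracked.

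\section{Proofs in both models: Theorems \ref{thm-or} and \ref{thm-er}}
\label{sec-proofs}

\subsection{Overview of the proof}
\label{sec-overview}
We treat the two models together by setting
\[
(r,a_n)=(1,u_n)\quad\text{for }\GGor,\qquad\qquad (r,a_n)=(2,\sqrt n)\quad\text{for }\GGer .
\]
We assume $\tau\in(1,2)$ until the last step of the proof, where the easy case $\tau=1$ is settled. A lemma first lets us regard the degrees as deterministic.

\begin{Lemma}[The degrees]
\label{lem-deg}
The degree sequences for all $n$ can be constructed together with $(\Gamma_i)$ so that, almost surely, for some $C<\infty$:\\
(a) $d_i/u_n\to\xi_i$ for every $i$, and $L_n/u_n\to\eta$;\\
(b) $n^{-1}\#\{v\in[n]:d_v=k\}\to q_k$ for every $k$;\\
(c) $d_v\leq Cu_n/v$ and, under \eqref{defF-er}, $d_vd_w/L_n\leq C\big(n/(vw)\big)^{1/\alpha}$, for all $n\geq2$ and $v,w\in[n]$.
\end{Lemma}

\emph{From now on we condition on $(\Gamma_i)$ and on these degree sequences}, and constants may depend on them. The conditioning is removed in Step 3 below.

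The \emph{star} of a vertex is the list of pairs (other endpoint, weight) of its edges, sorted by increasing weight. Let $\mu_n$ be the empirical distribution of the $n$ stars. Let $\mu$ be the law of the following list. Draw $D$ from $F$ and then $D$ independent labels from $P$. In the erased case, delete repetitions. Give the labels independent exponential weights of rate one, and sort by weight. In both models, the first entry of this list has the law of $(I,V_1)$.

\begin{Proposition}[Stars of uniform vertices]
\label{prop-star}
The vertices $A_1,A_2$ are {\bf whp} distinct and non-adjacent, and the joint law of their stars converges to $\mu\otimes\mu$ in total variation. Moreover, $\mu_n(B)\convp\mu(B)$ for every measurable set $B$.
\end{Proposition}

For $i\neq j$, let $l_{ij}^{(n)}$ be $a_n$ times the least weight of a path with exactly $r$ edges from $i$ to $j$, or $\infty$ if there is none.

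\begin{Proposition}[Links between hubs]
\label{prop-links}
For every $K$, we have $(l_{ij}^{(n)})_{i<j\leq K}\convd(l_{ij})_{i<j\leq K}$.
\end{Proposition}

Call a path with vertices $v_0,\ldots,v_m$ \emph{$K$-regular} if $r$ divides $m$ and $v_0,v_r,v_{2r},\ldots,v_m\in[K]$. The next bound is the heart of the proof.

\begin{Proposition}[Light paths are regular]
\label{prop-paths}
There is a constant $b$ such that, for all large $n$, all distinct $i,j\leq K\leq n$ and all $t>0$,
\[
\prob\big(\text{some path from $i$ to $j$ of weight $\leq t/a_n$ is not $K$-regular}\big)
\leq(ij)^{3/4}e^{bt}\Big(\frac{2bt}{K^{1/2}}+\frac1{n^{1/4}}\Big).
\]
\end{Proposition}

These four statements are proved in Sections \ref{sec-deg}--\ref{sec-paths}. We first deduce the theorems.

\medskip
\noindent
{\it Proof of Theorems \ref{thm-or} and \ref{thm-er} subject to Lemma \ref{lem-deg} and Propositions \ref{prop-star}--\ref{prop-paths}.}

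\paragraph{Step 1: Geodesics between hubs.}
Fix $i,j$. We show that $\KK$ a.s.\ has a unique geodesic from $i$ to $j$, and that
\begin{equation}
\label{hubs}
\big(a_nW_n(i,j),H_n(i,j)\big)\convd(W_{ij},rH_{ij}).
\end{equation}
We may assume $i\neq j$. Let $K\geq\max\{i,j\}$, and let $\mathcal R_{n,K}$ be the event that the geodesic from $i$ to $j$ in the finite network exists and is $K$-regular. Since $a_nW_n(i,j)\leq l_{ij}^{(n)}$, Propositions \ref{prop-links} and \ref{prop-paths} give, for every $t>0$,
\[
\varepsilon_K:=\limsup_{n\to\infty}\prob(\mathcal R_{n,K}^c)\leq\prob(l_{ij}>t)+2bt\,(ij)^{3/4}e^{bt}K^{-1/2}.
\]
Letting $K\to\infty$ and then $t\to\infty$ shows that $\varepsilon_K\to0$.

For edge weights $x$ on the complete graph, let $\sw_K(x)$ be the least weight of a path from $i$ to $j$ within $[K]$, and let $\sh_K(x)$ be the least number of edges of a path attaining it. On $\mathcal R_{n,K}$, for $K\leq K'\leq n$,
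\begin{equation}
\label{lift}
a_nW_n(i,j)=\sw_{K'}(l^{(n)})=\sw_K(l^{(n)}),\qquad H_n(i,j)=r\,\sh_K(l^{(n)}).
\end{equation}
Indeed, a path of finite $l^{(n)}$-weight lifts to a walk in the network, with $r$ times as many edges and $1/a_n$ times the weight. Hence $a_nW_n(i,j)\leq\sw_{K'}(l^{(n)})\leq\sw_K(l^{(n)})$. Reading the $K$-regular geodesic at every $r$th vertex gives $\sw_K(l^{(n)})\leq a_nW_n(i,j)$. A minimizer within $[K]$ therefore lifts to a walk of minimal weight, which must be the geodesic. This proves \eqref{lift}.

The set $\{x:\sw_{K'}(x)<\sw_K(x)\}$ is open. By Proposition \ref{prop-links}, the portmanteau theorem and \eqref{lift},
\[
\prob\big(\sw_{K'}(l)<\sw_K(l)\big)\leq\liminf_{n\to\infty}\prob\big(\sw_{K'}(l^{(n)})<\sw_K(l^{(n)})\big)\leq\varepsilon_K .
\]
Let $K'\to\infty$. With probability at least $1-\varepsilon_K$, the best path within $[K]$ is then best among all paths of $\KK$. So a geodesic exists a.s. It is unique, since there are countably many paths and the $l_{ij}$ are independent and continuously distributed.

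The absence of ties also makes $(\sw_K,\sh_K)$ a.s.\ continuous at $l$, so that
\[
\big(\sw_K(l^{(n)}),r\,\sh_K(l^{(n)})\big)\convd\big(\sw_K(l),r\,\sh_K(l)\big).
\]
Each side agrees with the corresponding side of \eqref{hubs} with probability at least $1-\varepsilon_K-o(1)$. Letting $K\to\infty$ proves \eqref{hubs}.

\paragraph{Step 2: The first and the last edge.}
Let $I_n$ and $J_n$ be the other endpoints of the lightest edges at $A_1$ and $A_2$. Let $B_i$ be the set of stars whose first label is $i$. Given the weighted network, the stars of $A_1,A_2$ are independent samples from $\mu_n$. For bounded continuous $\phi$, Proposition \ref{prop-star} and \eqref{hubs} therefore give
\begin{align*}
\expec\big[\phi\big(a_nW_n(i,j),H_n(i,j)\big);\,I_n=i,J_n=j\big]
&=\expec\big[\phi\big(a_nW_n(i,j),H_n(i,j)\big)\mu_n(B_i)\mu_n(B_j)\big]\\
&\to\expec[\phi(W_{ij},rH_{ij})]\,\prob(I=i,J=j).
\end{align*}
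As $(I_n,J_n)$ is tight, we may sum over $i,j$, and obtain
\begin{equation}
\label{middle}
\big(a_nW_n(I_n,J_n),H_n(I_n,J_n)\big)\convd(W_{IJ},rH_{IJ}).
\end{equation}

At each of $A_1,A_2$, take the gap between the two smallest edge weights, or $\infty$ if there is only one edge. Let $\Delta_n$ be the smaller of the two gaps. By Proposition \ref{prop-star}, $\Delta_n$ converges in distribution to a strictly positive limit, whereas $W_n(I_n,J_n)\convp0$ by \eqref{middle}. So {\bf whp} $W_n(I_n,J_n)<\Delta_n$, and $A_1,A_2$ are distinct and non-adjacent.

On this event, a path from $A_1$ to $A_2$ that misses one of the two lightest edges weighs at least $V_1^{(n)}+V_2^{(n)}+\Delta_n$. This exceeds the weight of the walk formed by these two edges and the geodesic from $I_n$ to $J_n$. Hence, {\bf whp},
\begin{equation}
\label{split}
W_n=V_1^{(n)}+V_2^{(n)}+W_n(I_n,J_n),\qquad H_n=2+H_n(I_n,J_n).
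\end{equation}

\paragraph{Step 3: Averaging over the degrees.}
By bounded convergence, \eqref{middle} and \eqref{split} remain true without the conditioning. So does the convergence in total variation of $(V_1^{(n)},V_2^{(n)})$ to $(V_1,V_2)$, which is contained in Proposition \ref{prop-star}. A maximal coupling makes these two pairs equal {\bf whp}. All the convergence statements of both theorems now follow from \eqref{middle} and \eqref{split}.

\paragraph{Step 4: The law $\pi$.}
The joint law of $(\KKor,I,J)$ involves $\tau$ only. By \eqref{P2}, $\pi_2=\prob(I=J)=2-\tau$. For $m\geq1$, consider the event that $I=1$, $J=m+1$, the edges $\{i,i+1\}$ with $i\leq m$ have weight below $1/m$, and all other edges meeting $[m+1]$ have weight above $1$. Given $(\Gamma_i)$, this event has positive probability, because the rates of the edges meeting $[m+1]$ sum to at most $\xi_1+\cdots+\xi_{m+1}<\infty$. On this event the geodesic is $1,2,\ldots,m+1$. Thus $\pi_{m+2}>0$.

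\paragraph{Step 5: The original CM with $\tau=1$.}
The pair $(d_{A_1},d_{A_2})$ converges in total variation to $(D_1,D_2)$. Given the degrees, a stub of a vertex other than $1$ is paired to vertex $1$ with probability $d_1/(L_n-1)\convp1$. So {\bf whp} the vertices $A_1,A_2,1$ are distinct, and every edge at $A_1$ or $A_2$ leads to $1$. Then $H_n=2$ and $W_n=V_1^{(n)}+V_2^{(n)}$. Also, $(V_1^{(n)},V_2^{(n)})$ converges in total variation to $(E_1/D_1,E_2/D_2)$. This is Theorem \ref{thm-or} for $\tau=1$. \qed

\subsection{The degrees: Proof of Lemma \ref{lem-deg}}
\label{sec-deg}
The ratios $\Gamma_v/\Gamma_{n+1}$, $v\in[n]$, are distributed as the order statistics of $n$ uniform variables. We may therefore take
\[
d_v=Q(\Gamma_v/\Gamma_{n+1}),
\]
adding one at a uniformly chosen vertex if the sum is odd. This correction affects none of (a)--(c), so we ignore it. We work on the almost sure event that $\Gamma_v/v\to1$.

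By \eqref{RV}, $d_i/u_n\to\xi_i$. By \eqref{Potter}, $d_v\leq C(\Gamma_1/\Gamma_v)^\beta d_1\leq C'u_nv^{-\beta}$. Since $\beta>1$, this gives the first bound in (c), and it gives $L_n/u_n\to\eta$ by dominated convergence. The empirical distribution of the ratios $\Gamma_v/\Gamma_{n+1}$ tends to the uniform law, which gives (b). Under \eqref{defF-er}, we have $d_v\leq C(n/v)^{1/\alpha}$ and $L_n\geq d_1\geq n^{1/\alpha}/C$ for some $C$, which gives the second bound in (c). \qed

\subsection{Stars of uniform vertices: Proof of Proposition \ref{prop-star}}
\label{sec-star}
Fix $k,k'\geq1$ and labels $i_1,\ldots,i_{k+k'}$, not necessarily distinct. Consider the event that $A_1,A_2$ are distinct, differ from all these labels, and have degrees $k,k'$, and that their stubs, in order, are paired to the vertices $i_1,\ldots,i_{k+k'}$. Pair these stubs one at a time. By Lemma \ref{lem-deg}(a,b), the event has probability
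\[
(q_kq_{k'}+o(1))\prod_{s=1}^{k+k'}\frac{d_{i_s}-O(1)}{L_n-2s+1}\longrightarrow q_kq_{k'}\prod_{s=1}^{k+k'}P_{i_s}.
\]
These events are disjoint, and the limits sum to one. So one of them occurs {\bf whp}, and by Scheff\'e's lemma the two lists of labels converge jointly in total variation.

On each such event, $A_1$ and $A_2$ are non-adjacent and carry no loops. Erasure deletes the repeated labels in each list, and the remaining edges receive independent weights, exactly as in the definition of $\mu$. This proves the first assertion.

Finally, $\expec[\mu_n(B)]$ is the probability that the star of $A_1$ lies in $B$, and $\expec[\mu_n(B)^2]$ is the probability that both stars do. These tend to $\mu(B)$ and $\mu(B)^2$, so $\mu_n(B)\convp\mu(B)$. \qed

\subsection{Links between hubs: Proof of Proposition \ref{prop-links}}
\label{sec-links}
Fix $x_{ij}>0$, and let $Z_n$ be the conditional probability, given the unweighted graph, that $l_{ij}^{(n)}>x_{ij}$ for all $i<j\leq K$. By bounded convergence, it suffices to show that $Z_n\convp\prod_{i<j\leq K}\prob(l_{ij}>x_{ij})$.

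\paragraph{Original model.} The number $N_{ij}$ of edges between $i$ and $j$ satisfies
\[
\expec[N_{ij}]=\frac{d_id_j}{L_n-1},\qquad
\expec[N_{ij}(N_{ij}-1)]=\frac{d_i(d_i-1)d_j(d_j-1)}{(L_n-1)(L_n-3)}.
\]
Hence $N_{ij}/u_n\convp\xi_i\xi_j/\eta$ by Lemma \ref{lem-deg}(a). As $Z_n=\exp(-\sum_{i<j\leq K}x_{ij}N_{ij}/u_n)$, we obtain \eqref{l-or}.

\paragraph{Erased model.} Let $N_{ij}$ be the number of common neighbors of $i$ and $j$ outside $[K]$. Proposition \ref{prop-star}, applied to the set of stars containing both labels, gives $N_{ij}/n\convp f(P_i,P_j)$.

Given the graph, call a two-edge path from $i$ to $j$ \emph{light} if its weight is at most $x_{ij}/\sqrt n$. A given two-edge path is light with probability $x_{ij}^2/(2n)+O(n^{-3/2})$. Two different ones are both light with probability $O(n^{-3/2})$, since they contain at least three edges. By the Bonferroni inequalities, a vertex $v>K$ is thus the midpoint of a light path with probability
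\[
\rho_v=\sum_{i<j\leq K}{\bf 1}\{v\text{ is adjacent to $i$ and $j$}\}\,\frac{x_{ij}^2}{2n}+O(n^{-3/2}),
\]
uniformly in $v$ and in the graph. For different $v>K$ these events involve disjoint sets of edges, so they are independent. Midpoints in $[K]$ contribute $O(1/n)$. Therefore
\[
Z_n=\prod_{K<v\leq n}(1-\rho_v)+O(1/n)=\exp\Big(-\sum_{i<j\leq K}\frac{N_{ij}}{n}\frac{x_{ij}^2}{2}\Big)+O(n^{-1/2}),
\]
and we obtain \eqref{l-er}. \qed

\subsection{Light paths are regular: Proof of Proposition \ref{prop-paths}}
\label{sec-paths}

\paragraph{The matrix.}
Take $n$ so large that $L_n\geq4n$, and put $p_{vw}=2d_vd_w/L_n$. Any $k\leq n$ prescribed disjoint pairs of stubs are all matched with probability $\prod_{s=1}^k(L_n-2s+1)^{-1}\leq(2/L_n)^k$. Fix distinct vertices $v_0,\ldots,v_m$. For every $S\subseteq[m]$, the expected number of ways to choose a CM edge between $v_{k-1}$ and $v_k$ for each $k\in S$ is then at most $\prod_{k\in S}p_{v_{k-1}v_k}$.

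Taking $S=[m]$ bounds the expected number of paths along $v_0,\ldots,v_m$ in $\GGor$. In $\GGer$ there is at most one such path. Taking $S=\{k:p_{v_{k-1}v_k}<1\}$ shows that it is present with probability at most $\prod_{k=1}^m\min\{1,p_{v_{k-1}v_k}\}$.

A given path with $m$ edges has weight at most $y$ with probability at most $y^m/m!$. By Lemma \ref{lem-deg}(a,c) and $1/\alpha>1$, the probability that there is a path along $v_0,\ldots,v_m$ of weight at most $t/a_n$ is therefore at most
\begin{equation}
\label{count}
\frac{t^m}{m!}\prod_{k=1}^mM(v_{k-1},v_k),\qquad
M(v,w)=\begin{cases}
C_0/(vw)&\text{for }\GGor,\\[2pt]
C_0\,n^{-1/2}\min\{1,n/(vw)\}&\text{for }\GGer,
\end{cases}
\end{equation}
where $C_0$ is a constant. We regard $M$ as a symmetric $n\times n$ matrix.

\paragraph{The Schur test.}
Put $g_\theta(v)=v^{-\theta}$ and $b=6C_0$. In the original model, $Mg_{3/4}\leq b\,g_{3/4}$ entrywise, since $\sum_ww^{-7/4}\leq6$. In the erased model, apply \eqref{key} with $x=n/v$. The integrand is decreasing, so the integral bounds the sum over $w\geq1$, and
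\begin{equation}
\label{swap}
Mg_{3/4}\leq b\,n^{-1/4}g_{1/4},\qquad Mg_{1/4}\leq b\,n^{1/4}g_{3/4}.
\end{equation}
In both models, then, $M^kg_{3/4}\leq b^kg_{3/4}$ whenever $r$ divides $k$. Keeping only the $i$th term of the sum $(M^kg_{3/4})(v)$, we get
\begin{equation}
\label{even}
M^k(v,i)\leq b^k(i/v)^{3/4}\qquad\text{whenever $r$ divides $k$}.
\end{equation}
In the erased model with $m$ odd, \eqref{swap} gives $M^mg_{3/4}\leq b^mn^{-1/4}g_{1/4}$, and in the same way
\begin{equation}
\label{odd}
M^m(j,i)\leq b^m\,i^{3/4}\,n^{-1/4}.
\end{equation}

\paragraph{Summing over paths.}
A path from $i$ to $j$ with $m$ edges can fail to be $K$-regular in two ways. Either $r=2$ and $m$ is odd, in which case the products in \eqref{count} sum to at most \eqref{odd}. Or $r$ divides $m$, and the path visits some $v>K$ at a time $k\in(0,m)$ divisible by $r$. In that case, by \eqref{even} and symmetry, the products sum to at most
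\[
\sum_{k}\sum_{v>K}M^k(i,v)M^{m-k}(v,j)\leq m\,b^m(ij)^{3/4}\sum_{v>K}v^{-3/2}\leq2m\,b^m(ij)^{3/4}K^{-1/2}.
\]
Multiplying both bounds by $t^m/m!$ and summing over $m$ proves the proposition. \qed

\section{Conclusion}
\label{sec-conc}
The argument uses little about the exponential law. Suppose instead that the weights are positive, with a continuous distribution function $G$ such that $G(y)/y\to\zeta\in(0,\infty)$ as $y\downarrow0$. Only two computations change.

First, $G(y)\leq Cy$ for all $y>0$, so each weight stochastically dominates a uniform variable on $[0,1/C]$. The bound $y^m/m!$ in Section \ref{sec-paths} becomes $(Cy)^m/m!$, which only alters $C_0$. Second, in Section \ref{sec-links}, one weight is at most $y$ with probability $(1+o(1))\zeta y$, and the sum of two is at most $y$ with probability $(1+o(1))\zeta^2y^2/2$. This replaces $l_{ij}$ by $l_{ij}/\zeta$.

Both theorems thus hold with $W_{IJ}/\zeta$ in place of $W_{IJ}$, and with $V_s$ the minimum of $D_s$, respectively $\Der_s$, independent weights of law $G$. The limiting hopcounts are unchanged. For the erased model and weights with a density, this extension was announced in \cite[Theorem~8.1]{BHH}.

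\end{document}
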